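\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\un}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cvd}{\xrightarrow[N\to\infty]{\mathcal{D}}}
\newcommand{\cvp}{\xrightarrow[N\to\infty]{\P}}
\newcommand{\cv}{\xrightarrow[N\to\infty]{}}

\begin{document}

\begin{center}
{\sc \Large A Short Proof of the Central Limit Theorem\\
\vspace{0.2cm}
for Adaptive Multilevel Splitting}
\vspace{0.4cm}

Claude. Autonomous unpublished manuscript
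\end{center}

\begin{abstract}
\noindent Adaptive Multilevel Splitting estimates the probability of a rare
event with a particle system whose intermediate levels are empirical quantiles.
C\'erou and Guyader showed that it obeys a central limit theorem, with the
variance that the exact quantiles would give. This article gives a short and
elementary proof of their theorem. The proof is a single induction, in which
the test function is allowed to depend on the number of particles. It uses only
the reversibility of the Markov kernels and the absence of atoms in the law of
the score. In particular, the regularity assumptions of the original statement
can be removed, and the state space is arbitrary.
\end{abstract}

\section{Introduction}

Splitting goes back to the work of Kahn and Harris \cite{kahn} on particle
transmission. It reaches a rare event through a sequence of less rare ones: a
population of samples is alternately selected, by keeping those that pass the
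next level, and refreshed by Markov moves. When the levels are chosen
beforehand, this population is a Feynman-Kac particle system, and its
fluctuations are classical (see Del Moral \cite{delmoral} and Chopin
\cite{chopin}).
\medskip

In the setting of this article, $X$ is a random variable with law $\eta$, $S$ is
a real-valued score function, and the rare event is $\{S(X)\geq L^\star\}$. The
natural levels are quantiles of $S(X)$. As these are unknown, one replaces them
with empirical quantiles of the current population. This is the principle of
Subset Simulation (Au and Beck \cite{aubeck}), also known as Adaptive Multilevel
Splitting. Both the selection and the moves then depend on the population, and
they do so through indicator functions.
\medskip

Several central limit theorems are available for related algorithms. Del Moral,
Doucet and Jasra \cite{ddj} treat adaptive resampling times. Beskos, Jasra,
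Kantas and Thi\'ery \cite{bjkt}, and later Du and Guyader \cite{dg}, treat
weights and kernels that depend smoothly on an estimated parameter, which rules
out indicator functions. Arbel, Matthews and Doucet \cite{amd} handle learned
transport maps by means of stochastic equicontinuity. For splitting itself,
\cite{cdfg,bgt} study the idealized adaptive algorithm, in which the conditional
laws are sampled exactly, and \cite{cdgr} studies the splitting of trajectories
of a Markov process.
\medskip

For empirical quantiles combined with actual Markov moves, the central limit
theorem is due to C\'erou and Guyader \cite[Theorem 3.2]{cg}, and we know of no
other proof. Their argument conditions on the empirical quantile in order to
build a martingale, and expands the remaining bias to first order in the level.
It requires a separate consistency theorem, moment estimates for order
statistics, a bound on the number of ties, a Vapnik-Chervonenkis inequality, and
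a recursion through all the earlier generations based on the coarea formula. The
expansion rests on a regularity assumption, called $[\mathcal{H}]$ or
$[\mathcal{H}^a]$, on the integrals of the kernels over the level sets of $S$.
\medskip

The proof below needs none of these. We show, by induction on the step of the
algorithm, that the central limit theorem holds along bounded sequences of test
functions $f_N$ converging in $L^1(\eta)$, where $N$ is the number of particles.
This slightly stronger statement supplies the two estimates that the induction
requires. Applied to indicator functions, it locates the empirical level in a
window of mass of order $N^{-1/2}$. Applied to sequences with limit zero, it
shows that the effect on the particles of a deterministic shift of the level
within this window can be computed under $\eta$, where it vanishes by
reversibility. Monotonicity and a finite grid then take care of the random
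level.
\medskip

Some ingredients are borrowed. Induction with conditional characteristic
functions is a standard route to central limit theorems for particle methods
\cite{chopin,bjkt}, and the role of an estimate such as our Proposition
\ref{key} is pointed out in \cite{dg}. That invariance of the kernels makes
adaptation harmless is the message of \cite{bjkt} in the smooth case. The
splitting of the bias into two terms that cancel by detailed balance comes from
the proof of Proposition 5.3 in \cite{cg}, where it is applied to first order
expansions. Finally, the comparison of an empirical quantile with deterministic
levels, through monotonicity, follows Bahadur \cite{bahadur} and Ghosh
\cite{ghosh}. Our contribution is the induction hypothesis that lets these
arguments fit together without any expansion or uniform bound.
\medskip

Section \ref{framework} defines the algorithms and Section \ref{results} states
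the results. The assumptions are compared with those of \cite{cg} in Section
\ref{assumptions}. Section \ref{proofs} carries out the induction, up to one
proposition which is established in Section \ref{technical}.

\section{Multilevel splitting techniques}\label{framework}

\subsection{Framework and notation}

Let $X$ take its values in a measurable space $\X$, with law $\eta$, and let
$S:\X\to\R$ be measurable. We write $\Ba(\X)$ for the set of bounded measurable
functions, $\|\cdot\|$ for the supremum norm, and
$\V_\mu(f)=\mu(f^2)-\mu(f)^2$ for the variance of $f$ under a probability
measure $\mu$. Markov kernels $(K_p)_{p\geq1}$ on $\X$ are given. Two
assumptions are in force throughout.
\begin{enumerate}
\item[$(i)$] The distribution function $F$ of $S(X)$ is continuous.
\item[$(ii)$] Each $K_p$ is $\eta$-reversible, that is, for all
$\varphi,\psi\in\Ba(\X)$,
\begin{equation}\label{rev}
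\eta(\varphi\,K_p(\psi))=\eta(\psi\,K_p(\varphi)).
\end{equation}
In particular, $\eta K_p=\eta$.
\end{enumerate}
For a level $L$, set $\chi_L=\un_{S(\cdot)\geq L}$. With
$F^{-1}(u)=\inf\{y:F(y)\geq u\}$, the continuity of $F$ gives
$\eta(\chi_{F^{-1}(1-u)})=u$ for all $u\in(0,1)$. Fix $\alpha\in(0,1)$ and a
final level $L^\star$. As in \cite{cg}, we suppose that
$$P:=\P(S(X)\geq L^\star)=r\,\alpha^n\qquad\mbox{with }n\geq0
\mbox{ an integer and }\alpha<r<1.$$
Given $f\in\Ba(\X)$ such that $f=f\chi_{L^\star}$, the quantities to be
estimated are $P$,
$$E=\E[f(X)]\qquad\mbox{and}\qquad C=\E[f(X)\,|\,S(X)\geq L^\star]=E/P.$$

The exact levels, potential functions and conditional laws are, for $p\geq0$,
$$L_p=F^{-1}(1-\alpha^{p+1}),\qquad G_p=\chi_{L_p},\qquad
\eta_p(dx)=\alpha^{-p}\,G_{p-1}(x)\,\eta(dx),$$
with $L_{-1}=-\infty$ and $G_{-1}=1$. Thus $\eta_p(G_p)=\alpha$ and
$E=\alpha^n\eta_n(f)$. The kernel $M_{p,L}$ proposes a move according to $K_p$
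and rejects it if it falls below $L$: for $S(x)\geq L$,
\begin{equation}\label{M}
M_{p,L}(\varphi)(x)=K_p(\chi_L\varphi)(x)+\varphi(x)\,K_p(1-\chi_L)(x),
\end{equation}
while $M_{p,L}(x,\cdot)=\delta_x$ for $S(x)<L$. Define also
\begin{equation}\label{Q}
Q_{p+1}(\varphi):=G_p\,M_{p+1,L_p}(\varphi)
=G_p\,K_{p+1}(G_p\varphi)+G_p\,\varphi\,K_{p+1}(1-G_p).
\end{equation}
Applying (\ref{rev}) to the first term on the right, we get
\begin{equation}\label{inv}
\eta(Q_{p+1}(\varphi))=\eta(G_p\varphi),\qquad\mbox{hence}\qquad
\eta_pQ_{p+1}=\alpha\,\eta_{p+1}.
\end{equation}

\subsection{The fixed-levels method}

This method serves as a benchmark. It starts from $N$ independent particles with
law $\eta$. If $\check\eta_p^N$ is the empirical measure at step $p$, the next
$N$ particles are drawn independently from
$\check\eta_p^NQ_{p+1}/\check\eta_p^N(G_p)$. Setting
$$\check\gamma_n^N=\Big(\prod_{p=0}^{n-1}\check\eta_p^N(G_p)\Big)\,\check\eta_n^N,$$
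one estimates $E$, $P$ and $C$ by $\check E=\check\gamma_n^N(f)$,
$\check P=\check\gamma_n^N(\chi_{L^\star})$ and $\check C=\check E/\check P$. An
estimate is set to zero if its computation meets a zero denominator.

\subsection{The adaptive method}\label{ad}

Let $m=\lceil N\alpha\rceil$, with $N$ large enough for $m<N$ to hold. The
algorithm of \cite{cg} starts from independent particles $X_0^1,\dots,X_0^N$
with law $\eta$, and goes from step $p$ to step $p+1$ as follows.
\begin{enumerate}
\item Quantile step: rank the particles $X_p^i$ by score, breaking ties with
auxiliary uniform variables. Let $I_p^N$ be the set of indices of the $m$ best
ones, called the survivors. Let $L_p^N$ be the $(m+1)$-th largest score, that
is, the $\lfloor N(1-\alpha)\rfloor$-th smallest.
\item Multinomial step: pick $N$ particles among the survivors, uniformly and
with replacement.
\item Exploration step: move them independently with the kernel
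$M_{p+1,L_p^N}$, and call $X_{p+1}^1,\dots,X_{p+1}^N$ the new positions.
\end{enumerate}
We let this chain run for all $p\geq0$, and write
$\eta_p^N=\frac1N\sum_{i=1}^N\delta_{X_p^i}$. In practice it is stopped at the
first index $\hat n$ such that $L_{\hat n}^N\geq L^\star$, and it returns
$$\hat E=\alpha^{\hat n}\,\eta_{\hat n}^N(f),\qquad
\hat P=\alpha^{\hat n}\,\eta_{\hat n}^N(\chi_{L^\star}),\qquad
\hat C=\hat E/\hat P.$$
These estimates are set to zero if $\hat n=\infty$.

\section{Fluctuation analysis}\label{results}

\subsection{Adaptive Multilevel Splitting}

For $0\leq q\leq p$, let $\overline Q_{q,p}=\alpha^{q-p}Q_{q+1}\cdots Q_p$, with
$\overline Q_{p,p}$ the identity. By (\ref{inv}) we have
$\eta_q\overline Q_{q,p}=\eta_p$. The asymptotic variances are given by
\begin{equation}\label{Gamma}
\Gamma_p(f):=\sum_{q=0}^p\V_{\eta_q}\big(\overline Q_{q,p}(f)\big)
=\sum_{q=0}^p\eta_q\big(\overline Q_{q,p}(f)^2-\eta_p(f)^2\big),
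\end{equation}
so that $\Gamma_n$ is the functional $\Gamma$ of \cite{cg}. The next two
statements are Theorem 3.2 and Corollary 3.1 of \cite{cg}, with the regularity
assumptions removed.

\begin{theo}\label{main}
If $f\in\Ba(\X)$ vanishes on $\{S<L^\star\}$, then
$$\sqrt N\left(\eta_n^N(f)-\eta_n(f)\right)\cvd\No(0,\Gamma_n(f)).$$
\end{theo}

\begin{cor}\label{est}
For such a function $f$, let $g=(f-C\chi_{L^\star})/r$. Then
$\P(\hat n=n)\to1$, and
\begin{align*}
\sqrt N\,(\hat E-E)&\cvd\No(0,\alpha^{2n}\Gamma_n(f)),\\
\sqrt N\,(\hat P-P)&\cvd\No(0,\alpha^{2n}\Gamma_n(\chi_{L^\star})),\\
\sqrt N\,(\hat C-C)&\cvd\No(0,\Gamma_n(g)).
\end{align*}
\end{cor}

\subsection{Comparison with the fixed-levels method}

The classical result for fixed levels \cite[Proposition 9.4.1]{delmoral}, which
is not used in our proofs, reads
$$\sqrt N\left(\check\gamma_n^N(\varphi)-\alpha^n\eta_n(\varphi)\right)
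\cvd\No(0,\alpha^{2n}\Gamma_n(\varphi)),\qquad\varphi\in\Ba(\X).$$
Take for $\varphi$ the functions $f$, $\chi_{L^\star}$ and $g$, and note that
$\eta_n(g)=0$ and $\check C-C=r\,\check\gamma_n^N(g)/\check P$ when
$\check P>0$. It follows that $\check E$, $\check P$ and $\check C$ have exactly
the Gaussian limits of Corollary \ref{est}. Hence the conclusion of \cite{cg},
that estimating the levels costs nothing in asymptotic variance, holds for all
reversible kernels.

\section{Discussion on the assumptions}\label{assumptions}

In \cite{cg}, the space is $\R^d$, the law $\eta$ has a density, $S$ is
Lipschitz with almost everywhere nonzero gradient, and $S(X)$ has a density
which is continuous and positive at the levels $L_p$. The kernels are
reversible. They either have a density and satisfy $[\mathcal H]$, or are
Metropolis-Hastings kernels with a proposal density and satisfy
$[\mathcal H^a]$. In both cases our assumptions $(i)$ and $(ii)$ hold, so that
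Theorem \ref{main} contains the original theorem.
\medskip

It also covers kernels which are of neither type. One example is the random scan
Gibbs sampler. Another is the componentwise Metropolis kernel of \cite{aubeck}
for a product measure, which may move some coordinates and leave the others
unchanged.
\medskip

On the other hand, some condition on the support of $f$ is needed. For $n\geq1$
and $f=G_{n-1}$, one always has $\eta_n^N(f)\leq1=\eta_n(f)$, whereas the term
$q=n-1$ of $\Gamma_n(f)$ equals $(1-\alpha)/\alpha>0$. The conclusion of Theorem
\ref{main} therefore fails for this function. This is also why the case $r=1$ is
excluded.

\section{Proofs}\label{proofs}

\subsection{Some preliminary notations}

Let $\F_p^N$ be the sigma-field generated by the particles and the auxiliary
variables up to step $p$, with $\F_{-1}^N$ trivial. Given $\F_{p-1}^N$, the
particles $X_p^1,\dots,X_p^N$ are i.i.d.\ with law $\nu_p^N$, where
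\begin{equation}\label{nu}
\nu_0^N=\eta\qquad\mbox{and}\qquad
\nu_{p+1}^N=\frac1m\sum_{i\in I_p^N}M_{p+1,L_p^N}(X_p^i,\cdot).
\end{equation}
Survivors have a score at least $L_p^N$, and the other particles have a score at
most $L_p^N$. Moreover, as $L_p^N$ is the $(m+1)$-th largest score, for every
level $L$,
\begin{equation}\label{count}
L_p^N\geq L\quad\Longleftrightarrow\quad\eta_p^N(\chi_L)>m/N.
\end{equation}

A deterministic sequence $(f_N)$ in $\Ba(\X)$, defined for $N$ large enough, is
called {\bf $p$-admissible with limit} $f\in\Ba(\X)$ if
\begin{enumerate}
\item[$(a)$] $\sup_N\|f_N\|<\infty$ and $\eta(|f_N-f|)\to0$;
\item[$(b)$] there is a level $L$ with $\eta(\chi_L)<\alpha^p$ such that
$f_N=f_N\chi_L$ for all large $N$.
\end{enumerate}
Condition $(b)$ forces $L>L_{p-1}$, so that $\eta_p(f_N)=\alpha^{-p}\eta(f_N)$
for large $N$. If $(f_N)$ is $p$-admissible with limit $f$, then so are
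$(f_N^+)$, $(f_N^-)$ and $(f_N^2)$, with limits $f^+$, $f^-$ and $f^2$. Setting
$W_p^N=\sqrt N(\eta_p^N-\eta_p)$, we will prove the following for all $p\geq0$.
\medskip

\noindent{\bf Property $[\Cl_p]$.} {\it For every $p$-admissible sequence
$(f_N)$ with limit $f$,}
$$W_p^N(f_N)\cvd\No(0,\Gamma_p(f)).$$
When $f=0$, this says that $W_p^N(f_N)$ tends to zero in probability.

\subsection{Proof of Theorem \ref{main}}

Since $\eta(\chi_{L^\star})=r\alpha^n<\alpha^n$, the theorem is $[\Cl_n]$ for
the constant sequence $f_N=f$. The induction relies on the next proposition,
which replaces the empirical level by the exact one. It is proved in Section
\ref{technical}.

\begin{pro}\label{key}
Assume $[\Cl_p]$. Then, for every $(p+1)$-admissible sequence $(f_N)$,
$$\sqrt N\left(\nu_{p+1}^N(f_N)-\alpha^{-1}\eta_p^N(Q_{p+1}(f_N))\right)\cvp0.$$
\end{pro}

Let $p\geq0$, and assume $[\Cl_{p-1}]$ if $p\geq1$. For a $p$-admissible
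sequence $(f_N)$ with limit $f$, write $W_p^N(f_N)=A_N+B_N$, where
$$A_N=\sqrt N\,(\eta_p^N-\nu_p^N)(f_N)\qquad\mbox{and}\qquad
B_N=\sqrt N\,(\nu_p^N-\eta_p)(f_N).$$
With $\sigma^2=\V_{\eta_p}(f)$, we first check that
\begin{equation}\label{B}
B_N\cvd\No(0,\Gamma_p(f)-\sigma^2).
\end{equation}
For $p=0$, both $B_N$ and the variance are zero. For $p\geq1$, set
$\psi_N=\alpha^{-1}Q_p(f_N)$ and $\psi=\alpha^{-1}Q_p(f)$. The functions
$\psi_N$ are uniformly bounded and vanish below $L_{p-1}$, with
$\eta(G_{p-1})=\alpha^p<\alpha^{p-1}$. By (\ref{inv}),
$$\eta(|\psi_N-\psi|)\leq\alpha^{-1}\eta(|f_N-f|)\qquad\mbox{and}\qquad
\eta_{p-1}(\psi_N)=\eta_p(f_N).$$
Hence $(\psi_N)$ is $(p-1)$-admissible with limit $\psi$, and Proposition
\ref{key} shows that $B_N-W_{p-1}^N(\psi_N)$ tends to zero in probability. As
$\Gamma_{p-1}(\psi)=\Gamma_p(f)-\sigma^2$ by (\ref{Gamma}), property
$[\Cl_{p-1}]$ gives (\ref{B}).
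\medskip

In particular, $\nu_p^N(f_N)\to\eta_p(f)$ in probability. The same holds for the
$p$-admissible sequence $(f_N^2)$, so that
$\sigma_N^2:=\V_{\nu_p^N}(f_N)\to\sigma^2$ in probability. Given $\F_{p-1}^N$,
the variable $\sqrt NA_N$ is a sum of $N$ centered i.i.d.\ variables, bounded by
$2\sup_N\|f_N\|$ and with variance $\sigma_N^2$. For fixed $u\in\R$, Taylor's
formula thus yields
$$\E\left[\left.e^{\ii uA_N}\right|\F_{p-1}^N\right]
=\left(1-\frac{u^2\sigma_N^2}{2N}+O(N^{-3/2})\right)^N
=e^{-u^2\sigma_N^2/2}+O(N^{-1/2}),$$
with deterministic constants in the remainders. Since $B_N$ is
$\F_{p-1}^N$-measurable,
$$\left|\E\big[e^{\ii u(A_N+B_N)}\big]-e^{-u^2\sigma^2/2}\,\E\big[e^{\ii uB_N}\big]\right|
\leq\E\left|e^{-u^2\sigma_N^2/2}-e^{-u^2\sigma^2/2}\right|+O(N^{-1/2}),$$
which tends to zero by bounded convergence. In view of (\ref{B}), the
characteristic function of $W_p^N(f_N)$ converges to $e^{-u^2\Gamma_p(f)/2}$.
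This is $[\Cl_p]$.
\hfill$\blacksquare$

\subsection{Proof of Corollary \ref{est}}

For $p\leq n$, the constant sequence $\chi_{L^\star}$ is $p$-admissible, so
$\eta_p^N(\chi_{L^\star})\to r\alpha^{n-p}$ in probability by $[\Cl_p]$. This
limit is less than $\alpha$ for $p<n$ and greater than $\alpha$ for $p=n$. Since
$m/N\to\alpha$, (\ref{count}) gives $\P(\hat n=n)\to1$. On the event
$\{\hat n=n\}$, because $\eta_n(g)=0$,
$$\sqrt N\,(\hat E-E)=\alpha^nW_n^N(f)\qquad\mbox{and}\qquad
\sqrt N\,(\hat C-C)=\frac{r}{\eta_n^N(\chi_{L^\star})}\,W_n^N(g).$$
Theorem \ref{main} and Slutsky's lemma give the limits for $\hat E$ and
$\hat C$. The estimate $\hat P$ is the special case $f=\chi_{L^\star}$ of
$\hat E$.
\hfill$\blacksquare$

\section{Technical results}\label{technical}

In this section, $p\geq0$ is fixed and $[\Cl_p]$ is assumed.

\subsection{Location of the empirical level}

For $t\in\R$ and $N$ large enough, consider the deterministic level and
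potential function
$$\ell_t=F^{-1}\left(1-\alpha^{p+1}+\frac{\alpha^p\,t}{\sqrt N}\right)
\qquad\mbox{and}\qquad g_t=\chi_{\ell_t},$$
whose dependence on $N$ is left implicit. The level $\ell_t$ increases with $t$,
we have $g_0=G_p$, and
\begin{equation}\label{mass}
\eta(|g_s-g_t|)=\frac{\alpha^p\,|s-t|}{\sqrt N}.
\end{equation}
By continuity of $F$, we may choose a level $L'$ with
$\alpha^{p+1}<\eta(\chi_{L'})<\alpha^p$. For fixed $t$ we have
$\eta(g_t)\to\alpha^{p+1}$, so $\ell_t>L'$ for large $N$. Therefore $g_t$, as a
sequence in $N$, is $p$-admissible with limit $G_p$, and
$\eta_p(g_t)=\alpha-t/\sqrt N$.

\begin{lem}\label{loc}
Let $Z$ have law $\No(0,\Gamma_p(G_p))$. For every $t\in\R$,
$$\P(L_p^N\geq\ell_t)\cv\P(Z>t).$$
\end{lem}

\noindent{\bf Proof}\quad By (\ref{count}), the event $\{L_p^N\geq\ell_t\}$
coincides with
$$\left\{W_p^N(g_t)>t+\sqrt N\,(m/N-\alpha)\right\}.$$
Here $0\leq m/N-\alpha<1/N$, and $W_p^N(g_t)$ converges in distribution to $Z$
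by $[\Cl_p]$. The law of $Z$ has no atom, since
$\Gamma_p(G_p)\geq\V_{\eta_p}(G_p)=\alpha(1-\alpha)>0$.
\hfill$\blacksquare$

\subsection{Proof of Proposition \ref{key}}

By treating positive and negative parts separately and rescaling, we may assume
that $0\leq f_N\leq1$. Write $K=K_{p+1}$ and
$$R_N=\frac mN\,\nu_{p+1}^N(f_N)-\eta_p^N(Q_{p+1}(f_N)).$$
As $|m/N-\alpha|<1/N$, it is enough to show that $\sqrt NR_N\to0$ in
probability. Let $L$ be a level below which the $f_N$ vanish and such that
$\eta(\chi_L)<\alpha^{p+1}$. Then $L_p<L$ and, for each fixed $t$, we have
$L'<\ell_t<L$ for large $N$.
\medskip

We first bound $R_N$ by means of deterministic test functions. Fix $s<t$, take
$N$ large, and work on the event
$$\Omega_{s,t}=\{\ell_s\leq L_p^N<\ell_t\}.$$
There $L_p^N<L$, so $\chi_{L_p^N}f_N=f_N$, and $f_N$ vanishes at every particle
which is not a survivor. Also $G_pf_N=f_N$. Hence (\ref{nu}), (\ref{M}) and
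(\ref{Q}) give
\begin{align*}
\frac mN\,\nu_{p+1}^N(f_N)&=\frac1N\sum_{i=1}^N\un_{i\in I_p^N}\,K(f_N)(X_p^i)
+\eta_p^N\big(f_N\,K(1-\chi_{L_p^N})\big),\\
\eta_p^N(Q_{p+1}(f_N))&=\frac1N\sum_{i=1}^NG_p(X_p^i)\,K(f_N)(X_p^i)
+\eta_p^N\big(f_N\,K(1-G_p)\big).
\end{align*}
However the ties are broken, we have on $\Omega_{s,t}$
\begin{equation}\label{order}
g_t(X_p^i)\leq\un_{i\in I_p^N}\leq g_s(X_p^i)\qquad\mbox{and}\qquad
g_t\leq\chi_{L_p^N}\leq g_s.
\end{equation}
Subtracting the two identities and using $f_N\geq0$, we obtain
\begin{equation}\label{sandwich}
\eta_p^N(h_{t,s})\leq R_N\leq\eta_p^N(h_{s,t})\qquad\mbox{on }\Omega_{s,t},
\end{equation}
where, for real numbers $a$ and $b$,
$$h_{a,b}=(g_a-G_p)\,K(f_N)-f_N\,K(g_b-G_p).$$

We now estimate $\eta_p^N(h_{a,b})$ for fixed $a$ and $b$. The function
$h_{a,b}$ is deterministic and bounded by $2$, and it vanishes below $L'$ for
large $N$. Since $\eta K=\eta$, (\ref{mass}) gives
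$$\eta(|h_{a,b}|)\leq\eta(|g_a-G_p|)+\eta(|g_b-G_p|)\cv0.$$
Thus $h_{a,b}$, as a sequence in $N$, is $p$-admissible with limit zero, and
$[\Cl_p]$ yields
\begin{equation}\label{small}
W_p^N(h_{a,b})\cvp0.
\end{equation}
As for its mean, reversibility (\ref{rev}) gives
$\eta(f_N\,K(g_b-G_p))=\eta((g_b-G_p)\,K(f_N))$, so that, by (\ref{mass}) again,
\begin{equation}\label{mean}
|\eta_p(h_{a,b})|=\alpha^{-p}\,|\eta(h_{a,b})|
=\alpha^{-p}\left|\eta\big((g_a-g_b)\,K(f_N)\big)\right|
\leq\frac{|a-b|}{\sqrt N}.
\end{equation}
By (\ref{sandwich}) and (\ref{mean}), on $\Omega_{s,t}$,
$$\sqrt N\,|R_N|\leq(t-s)+|W_p^N(h_{s,t})|+|W_p^N(h_{t,s})|,$$
and (\ref{small}) then shows that
\begin{equation}\label{cell}
\P\left(\Omega_{s,t}\cap\left\{\sqrt N\,|R_N|>2(t-s)\right\}\right)\cv0.
\end{equation}

Finally, fix $\varepsilon>0$ and an integer $k\geq1$. The event
$\Omega_{-k\varepsilon,k\varepsilon}$ is the union of the $2k$ events
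$\Omega_{j\varepsilon,(j+1)\varepsilon}$, $-k\leq j<k$. Applying (\ref{cell}) to
each of them, and Lemma \ref{loc} to the complement of their union, we get
$$\limsup_{N\to\infty}\ \P\left(\sqrt N\,|R_N|>2\varepsilon\right)
\leq\P(|Z|>k\varepsilon).$$
Letting $k\to\infty$ completes the proof.
\hfill$\blacksquare$

\paragraph{Remark} The acceptance function $\chi_{L_p^N}$ of the exploration
step enters only through the bounds (\ref{order}), which also imply
$\chi_{L_p^N}f_N=f_N$. These bounds hold for any function lying between
$\un_{S(\cdot)>L_p^N}$ and $\un_{S(\cdot)\geq L_p^N}$. The results are therefore
unchanged if a proposal with score exactly $L_p^N$ is rejected, or is accepted
according to an auxiliary uniform variable.

\end{document}
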